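\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf An elementary proof that the $L_3$-norm tends to infinity at a type I blow-up of the Navier-Stokes equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}
\noindent
{\bf Abstract } G. Seregin proved that the $L_3$-norm of an energy solution tends to infinity at a blow-up time of type I. We derive this theorem from the classical theory of bounded solutions, without $\eps$-regularity, local energy solutions, or a separate unique continuation theorem. The backward uniqueness in a half-space which is needed is proved in full, from one Gaussian Carleman inequality instead of the usual two.

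\vspace{1cm}
\noindent {\bf Mathematics subject classification}: 35Q30, 35B44, 76D05.

\section{Motivation}

Let $v$ be a weak Leray-Hopf solution to the problem
\begin{equation}\label{m1}
\pa_t v+v\cdot\na v-\Delta v=-\na q,\qquad {\rm div}\,v=0,\qquad v|_{t=0}=a
\end{equation}
in $\R^3\times]0,+\infty[$, where $a$ is smooth, compactly supported, and divergence free. A finite $T>0$ is the blow-up time if $v$ is regular before $T$ and becomes unbounded as $t\to T-0$. In that case, $v\in C^1(]0,T[;W^m_2(\R^3))$ for every $m$, the map $t\mapsto v(\cdot,t)$ is weakly continuous in $L_2(\R^3)$ on $[0,T]$, and Leray's lower bound \cite{Le}
\begin{equation}\label{m2}
\|v(\cdot,t)\|_\infty\geq\frac{c_0}{\sqrt{T-t}},\qquad 0<t<T,
\end{equation}
holds with a universal $c_0>0$. This note gives a simpler proof of the main result of Seregin's paper \cite{S1}.

\begin{theorem}\label{mt}
Suppose that $v$ blows up at time $T$ and that
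\begin{equation}\label{m3}
\|v(\cdot,t)\|_s\leq\frac{C_s}{(T-t)^{\frac{s-3}{2s}}},\qquad T/2\leq t<T,
\end{equation}
for some $3<s\leq+\infty$ and some constant $C_s$ (for $s=+\infty$, the exponent is $1/2$). Then
\begin{equation}\label{m4}
\lim_{t\to T-0}\|v(\cdot,t)\|_3=+\infty.
\end{equation}
\end{theorem}

The statement with the upper limit in (\ref{m4}) is due to Escauriaza, Seregin, and \v Sver\'ak \cite{ESS}. Seregin \cite{S2} later proved (\ref{m4}) without assumption (\ref{m3}). Both \cite{S1} and \cite{S2} use the local energy solutions of Lemari\'e-Rieusset \cite{LR}. Barker and Seregin \cite{BS} replaced them with a global energy estimate for the difference between the solution and a linear flow. This is the simplest earlier route known to us; see also \cite{AB}. All these proofs rest on three further results:
\begin{itemize}
\item the $\eps$-regularity theory \cite{CKN}, which shows that a blow-up limit is non-trivial and that it is bounded far from the origin;
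\item the backward uniqueness theorem of \cite{ESS}, whose proof takes two different Carleman inequalities;
\item unique continuation across spatial boundaries.
\end{itemize}
Two kinds of Carleman weights also appear in later work on backward uniqueness \cite{LiS} and in the quantitative theory \cite{T2}, \cite{LM}.

We quote none of the three. Apart from the properties of $v$ listed above, we take from the Navier-Stokes theory only Oseen's formula and the smoothness of bounded solutions, both stated in Section 2.

The plan is as follows. If (\ref{m4}) fails, there are times $t_k\uparrow T$ with
\begin{equation}\label{m5}
\sup_k\|v(\cdot,t_k)\|_3=M<+\infty.
\end{equation}
In Section 3, we rescale as in \cite{S1}, but around points where $|v(\cdot,t_k)|$ is nearly maximal, as in \cite{KNSS}. The limit is then non-trivial by (\ref{m2}). Its energy is bounded by the method of \cite{BS}, which goes back to \cite{C}. In Section 4, a scalar integral inequality for the supremum of the velocity over a receding half-space takes the place of $\eps$-regularity. In Section 5, we obtain backward uniqueness by sending the center of one Gaussian weight to infinity. Applying it a second time, in a moving frame, takes the place of unique continuation. These last three steps are the contribution of the note. The argument uses (\ref{m3}) in an essential way, so it does not reprove the stronger theorem of \cite{S2}.

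\section{Auxiliary facts}

We write $B(x_0,r)$ for a ball in $\R^3$, and put $H_r=\{x\in\R^3:\ x_3>r\}$, $e_3=(0,0,1)$, and $Q_-=\R^3\times]-\infty,0[$. The letter $c$ stands for positive constants that depend at most on the exponents involved.

Let $K(\cdot,t)$ be the kernel of $-e^{t\Delta}\mathbb P\,{\rm div}$, where $\mathbb P$ is the Leray projector. A divergence free field $u$, bounded on compact time intervals, is a {\it mild solution} if
\begin{equation}\label{a1}
u(\cdot,t)=e^{(t-t_0)\Delta}u(\cdot,t_0)+\int_{t_0}^tK(\cdot,t-\tau)*(u\otimes u)(\cdot,\tau)\,d\tau
\end{equation}
for all $t_0<t$ in its interval of definition. The field $v$ is a mild solution on $]0,T[$. Oseen's kernel satisfies
\begin{equation}\label{a2}
|\na^jK(x,t)|\leq c\,(|x|+\sqrt t)^{-4-j},\qquad j=0,1,\dots,
\end{equation}
see \cite[Chapter 11]{LR}. In particular,
\begin{equation}\label{a3}
\int_{|x|\geq d}|K(x,t)|\,dx\leq\frac c{d+\sqrt t},\qquad d\geq0.
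\end{equation}

We also use the following {\it smoothing property}, see \cite[Proposition 4.1]{KNSS}. If a mild solution satisfies $|u|\leq N$ in $\R^3\times[t_0,t_1]$ and $\delta>0$, then each of its space-time derivatives is bounded in $\R^3\times[t_0+\delta,t_1]$ by a constant depending only on $N$, $\delta$, and the order of the derivative.

The next reduction is proved in \cite{S1} by $\eps$-regularity. It is known to follow from the theory of mild solutions as well, see \cite{AB}, and we include the argument.

\begin{lemma}\label{al}
Condition (\ref{m3}) with a finite $s$ implies the same condition with $s=+\infty$.
\end{lemma}
\textsc{Proof} Put $\gamma=\frac3{2s}<\frac12$. Take $3T/4<t_1<T$ and $t_0=t_1-\delta(T-t_1)$, where $0<\delta<1$. On $[t_0,t_1]$, we have $\|v(\cdot,t)\|_s\leq b:=C_s(T-t_1)^{\gamma-\frac12}$. By (\ref{a1}), (\ref{a2}), and H\"older's inequality,
$$\|v(\cdot,t)\|_\infty\leq cb\,(t-t_0)^{-\gamma}+cb\int_{t_0}^t(t-\tau)^{-\frac12-\gamma}\|v(\cdot,\tau)\|_\infty\,d\tau.$$
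Hence, the finite number $Y=\sup_{t_0<t\leq t_1}(t-t_0)^\gamma\|v(\cdot,t)\|_\infty$ satisfies
$$Y\leq cb+cb\,(t_1-t_0)^{\frac12-\gamma}Y=cb+cC_s\delta^{\frac12-\gamma}Y.$$
For a small $\delta$ depending only on $s$ and $C_s$, this gives $Y\leq2cb$, and so $\|v(\cdot,t_1)\|_\infty\leq2cC_s\delta^{-\gamma}(T-t_1)^{-\frac12}$. For $T/2\leq t\leq 3T/4$, the field $v$ is bounded. \hfill$\Box$

\medskip
From now on, we assume (\ref{m3}) with $s=+\infty$ together with (\ref{m5}), and look for a contradiction.

\section{Ancient solution}

\begin{pro}\label{sp}
There is a smooth mild solution $u$ in $Q_-$, with vorticity $\omega=\na\wedge u$, such that
\begin{gather}
|u(x,t)|\leq C_\infty/\sqrt{-t}\quad\mbox{in }Q_-,\label{s1}\\
u(\cdot,-1)\in L_3(\R^3),\qquad u(0,-1)\neq0,\label{s2}\\
\sup_{-1\leq t<0}\ \sup_{x_0\in\R^3}\int_{B(x_0,1)}|u(x,t)|^2dx<+\infty,\label{s3}\\
\omega(\cdot,t)\to0\quad\mbox{in the sense of distributions as }t\to-0.\label{s4}
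\end{gather}
\end{pro}
\textsc{Proof} Let $R_k=\sqrt{T-t_k}$. By (\ref{m2}), there are points $x^{(k)}$ with $R_k|v(x^{(k)},t_k)|\geq c_0/2$. The mild solutions
$$u^{(k)}(x,t)=R_kv(x^{(k)}+R_kx,T+R_k^2t)$$
obey the bound (\ref{s1}) for $-T/(2R_k^2)\leq t<0$. Moreover,
$$\|u^{(k)}(\cdot,-1)\|_3\leq M,\qquad|u^{(k)}(0,-1)|\geq c_0/2.$$
By the smoothing property and the Arzel\`a-Ascoli theorem, a subsequence converges with all derivatives, locally uniformly in $Q_-$, to a field $u$. It is a mild solution by dominated convergence, and it satisfies (\ref{s1}) and, by Fatou's lemma, (\ref{s2}).

For $-1\leq t<0$, write $u^{(k)}=h+w$ with $h(\cdot,t)=e^{(t+1)\Delta}u^{(k)}(\cdot,-1)$. Then $\|h\|_\infty\leq C_\infty$ and $\|h\|_4^4\leq C_\infty M^3$. Since $u^{(k)}$ is regular and has finite energy, we may test the equation for $w$ with $w$:
$$\frac12\frac d{dt}\|w\|_2^2+\|\na w\|_2^2=\int_{\R^3}(u^{(k)}\cdot\na w)\cdot h\,dx\leq\|\na w\|_2\big(C_\infty\|w\|_2+\|h\|_4^2\big).$$
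Thus $\frac d{dt}\|w\|_2^2\leq C_\infty^2\|w\|_2^2+C_\infty M^3$. As $w(\cdot,-1)=0$, Gronwall's lemma bounds $\|w\|_2$ in terms of $C_\infty$ and $M$. Therefore, (\ref{s3}) holds for $u^{(k)}$ uniformly in $k$, and hence for $u$.

Finally, let $\psi$ be the curl of a smooth compactly supported field. Testing (\ref{m1}) with $\psi$, and using the last bound and weak continuity in time, we get
$$\Big|\int_{\R^3}\big(u^{(k)}(x,t)-u^{(k)}(x,0)\big)\cdot\psi\,dx\Big|\leq\int_t^0\!\!\int_{\R^3}\big(|u^{(k)}||\Delta\psi|+|u^{(k)}|^2|\na\psi|\big)dx\,d\tau\leq C|t|$$
for $-1\leq t<0$, with $C$ independent of $k$ and $t$. By (\ref{m5}) and weak continuity, $v(\cdot,T)\in L_3(\R^3)$. Absolute continuity of the integral now shows that, for every $r>0$,
$$\int_{B(0,r)}|u^{(k)}(x,0)|^3dx=\int_{B(x^{(k)},rR_k)}|v(x,T)|^3dx\to0.$$
Consequently, $|\int u(x,t)\cdot\psi\,dx|\leq C|t|$, which gives (\ref{s4}). \hfill$\Box$

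\medskip
By (\ref{s1}) and the smoothing property, each derivative of $u$ is bounded in $\R^3\times[-1,t_0]$ whenever $-1<t_0<0$. The vorticity equation also passes to the limit:
\begin{equation}\label{s5}
\pa_t\omega-\Delta\omega=\omega\cdot\na u-u\cdot\na\omega\qquad\mbox{in }Q_-.
\end{equation}

\section{Bounds for the ancient solution in a half-space}

We show that $u$ remains regular up to $t=0$ in a remote half-space. In this section, (\ref{a1}) is used with $t_0=-1$, and $h(\cdot,t)=e^{(t+1)\Delta}u(\cdot,-1)$.

The first lemma improves the exponent in (\ref{s1}). It is in the spirit of the non-degeneracy theorem of Giga and Kohn \cite{GK} for the semilinear heat equation. Shrinking domains were used, for enstrophy estimates, by Tao \cite{T1}.

\begin{lemma}\label{dl1}
There is $R$ such that $|u(x,t)|\leq(-t)^{-1/6}$ in $H_R\times[-1,0[$.
\end{lemma}
\textsc{Proof} The field $u(\cdot,-1)$ is Lipschitz and belongs to $L_3$, so it tends to zero at infinity. Hence, $h(x,t)\to0$ as $|x|\to\infty$, uniformly in $t\in[-1,0]$. Given $0<\eps<1$ and $L>0$, to be fixed below, choose $R$ so that $|h|\leq\eps/4$ in $H_{R-L}\times[-1,0]$. Put
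$$r(t)=R-L(-t)^{1/10},\qquad m(t)=\sup_{x\in H_{r(t)}}|u(x,t)|.$$
The function $m$ is continuous on $[-1,0[$, and $m(-1)\leq\eps/4$. As $H_R\subset H_{r(t)}$, it suffices to prove that $m(t)<\eps(-t)^{-1/6}$ on $[-1,0[$.

Let $-1\leq\tau<t<0$. If $x\in H_{r(t)}$ and $y\notin H_{r(\tau)}$, then
$$|x-y|\geq r(t)-r(\tau)\geq d:=\frac L{10}(t-\tau)(-\tau)^{-9/10}.$$
In (\ref{a1}), we bound $|u(y,\tau)|$ by $m(\tau)$ for $y\in H_{r(\tau)}$ and by (\ref{s1}) for all other $y$. Then (\ref{a3}) gives
\begin{equation}\label{d1}
m(t)\leq\frac\eps4+c\int_{-1}^t\frac{m^2(\tau)\,d\tau}{\sqrt{t-\tau}}+cC_\infty^2\int_{-1}^t\frac{d\tau}{(-\tau)(d+\sqrt{t-\tau})}.
\end{equation}
Since $d+\sqrt{t-\tau}\geq d^{5/6}(t-\tau)^{1/12}$, the second integral does not exceed
$$cL^{-5/6}\int_{-\infty}^t(-\tau)^{-1/4}(t-\tau)^{-11/12}d\tau=cL^{-5/6}(-t)^{-1/6}.$$

Suppose that $t$ is the first time at which $m(t)=\eps(-t)^{-1/6}$. For $\tau<t$, we have $m^2(\tau)\leq\eps^2(-\tau)^{-1/3}\leq\eps^2(t-\tau)^{-1/3}$, so the first integral in (\ref{d1}) is at most $6\eps^2$. Multiplying (\ref{d1}) by $(-t)^{1/6}\leq1$, we find
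$$\eps\leq\eps/4+c\eps^2+cC_\infty^2L^{-5/6}.$$
This is false if $\eps$ is chosen small and then $L$ large. \hfill$\Box$

\medskip
The new bound is subcritical, so a routine bootstrap applies; compare \cite{Se}.

\begin{lemma}\label{dl2}
There is $R_*$ such that $\na^ju$, $0\leq j\leq3$, are bounded in $H_{R_*}\times[-1,0[$.
\end{lemma}
\textsc{Proof} Let $C^\beta$ denote the H\"older space for non-integer $\beta>0$, and $L_\infty$ for $\beta=0$. We have $K(\cdot,t)=e^{t\Delta/2}K(\cdot,t/2)$. So, (\ref{a3}) with $d=0$ and the H\"older estimates for the heat semigroup give
\begin{equation}\label{d2}
\|K(\cdot,t)*F\|_{C^{\beta'}}\leq c\,t^{-\frac{1+\beta'-\beta}2}\|F\|_{C^\beta},\qquad 0<t\leq1,\quad\beta<\beta'.
\end{equation}

Given $r$, take a smooth function $\zeta(x_3)$ equal to $0$ for $x_3<r+1$ and to $1$ for $x_3>r+2$. Write $u=h+u^1+u^2$, where $u^1$ and $u^2$ are the integral in (\ref{a1}) with $u\otimes u$ replaced by $\zeta u\otimes u$ and by $(1-\zeta)u\otimes u$, respectively. Every spatial derivative of $h$ is bounded. The same is true for $u^2$ in $H_{r+3}\times[-1,0[$, since there, by (\ref{a2}),
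$$|\na^ju^2(x,t)|\leq c\sup_{-1\leq\tau<0}\int_{|x-y|\geq1}\frac{|u(y,\tau)|^2}{|x-y|^4}\,dy,$$
and the right hand side is bounded by (\ref{s3}). So, only $u^1$ has to be estimated.

For $r=R$, Lemma \ref{dl1} and (\ref{d2}) yield
$$\|u^1(\cdot,t)\|_{C^{1/4}}\leq c\int_{-1}^t(t-\tau)^{-5/8}(-\tau)^{-1/3}d\tau\leq c\int_{-1}^t(t-\tau)^{-23/24}d\tau\leq c.$$
Thus $u$ is bounded in $C^{1/4}(H_{R+3})$, uniformly in $t\in[-1,0[$. Next, if $u$ is uniformly bounded in $C^\beta(H_r)$, then so is $\zeta u\otimes u$ in $C^\beta(\R^3)$. By (\ref{d2}) and the integrability of $(t-\tau)^{-3/4}$, the field $u$ is then uniformly bounded in $C^{\beta+1/2}(H_{r+3})$. Six such steps lead to $\beta=13/4$. \hfill$\Box$

\section{Backward uniqueness}

Let $P=\pa_t+\Delta$ and $\Pi=\R^3\times]1/2,5[$. For $\lambda\geq1$, we use a weight that can be written in two ways:
\begin{align}
\phi(x,t)&=-\frac{|x-\lambda e_3|^2}{8t}+\frac{\lambda^2}8\Big(\frac2{\sqrt t}-1\Big)\label{b1}\\
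&=\frac{2\lambda x_3-|x|^2}{8t}-\frac{\lambda^2}8\Big(\frac1{\sqrt t}-1\Big)^2.\label{b2}
\end{align}
It is non-positive for $t\geq4$ and for $x_3\leq0$, which is where we shall cut off. On the other hand, it tends to $+\infty$ with $\lambda$ when $t=1$ and $x_3>0$.

The following lemma is a variant of the first Carleman inequality of \cite[Proposition 6.1]{ESS}, see also \cite{E}, and has the usual proof. What matters here is the way the time factor is tied to the center $\lambda e_3$. For another use of the exact constant in a heat kernel weight, see \cite{DE}.

\begin{lemma}\label{bl}
Let $F:\Pi\to\R^3$ be smooth and vanish for $t>9/2$. Suppose that $F/(t-1/2)$, $\na F$, and $PF$ are bounded. Then, for all $\lambda\geq1$,
\begin{equation}\label{b3}
\int_\Pi e^{2\phi}(|F|^2+|\na F|^2)\,dx\,dt\leq c_*\int_\Pi e^{2\phi}|PF|^2dx\,dt,
\end{equation}
where $c_*$ is an absolute constant.
\end{lemma}
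\textsc{Proof} Multiply $F$ by standard cut-off functions of $x/n$ and of $n(t-1/2)$. This keeps $F$, $\na F$, and $PF$ bounded uniformly in $n$, and $e^{2\phi}$ is integrable. By dominated convergence, we may therefore assume that $F\in C_0^\infty(\Pi)$. All integrals below are over $\Pi$.

Put $y=x-\lambda e_3$ and $g=e^\phi F$. Then $e^\phi PF=\mathcal Sg+\mathcal Ag$, where
$$\mathcal Sg=\Delta g+\frac Wtg,\qquad W=\frac{\lambda^2}{8\sqrt t}-\frac{|y|^2}{16t},\qquad\mathcal Ag=\pa_tg+\frac{y\cdot\na g}{2t}+\frac{3g}{4t}.$$
Integration by parts gives
\begin{gather*}
2\int t\,\Delta g\cdot\mathcal Ag=\Big(1+\frac12-\frac32\Big)\int|\na g|^2=0,\\
2\int Wg\cdot\mathcal Ag=-\int\Big(\pa_tW+\frac{y\cdot\na W}{2t}\Big)|g|^2=\frac{\lambda^2}{16}\int t^{-3/2}|g|^2.
\end{gather*}
Hence,
\begin{equation}\label{b4}
\int t\,e^{2\phi}|PF|^2\geq\int t\,|\mathcal Sg|^2+\frac{\lambda^2}{16}\int t^{-3/2}|g|^2.
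\end{equation}
Since $e^\phi\na F=\na g+g\otimes y/(4t)$, we also have
$$\frac12\int e^{2\phi}|\na F|^2\leq\int\Big(|\na g|^2+\frac{|y|^2}{16t^2}|g|^2\Big)=-\int g\cdot\mathcal Sg+\frac{\lambda^2}8\int t^{-3/2}|g|^2.$$
As $1/2<t<5$ and $\lambda\geq1$, both the last expression and $\int|g|^2$ are at most an absolute multiple of the right hand side of (\ref{b4}). \hfill$\Box$

\medskip
The next statement is a special case of the half-space theorem of \cite{ESS}. We deduce it from Lemma \ref{bl} alone.

\begin{pro}\label{bp}
Let $f:H_0\times[0,T_1]\to\R^3$ be continuous, and smooth for $0<t<T_1$, with $\pa_tf$ and $\na f$ bounded. Suppose that $f(\cdot,0)=0$ and that
$$|Pf|\leq A(|f|+|\na f|)$$
for some constant $A$. Then $f\equiv0$.
\end{pro}
\textsc{Proof} It is enough to show that $f(\cdot,t)=0$ for all small $t>0$. Indeed, this can then be applied starting from the largest time up to which $f$ vanishes, so that time must be $T_1$.

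Take any $\delta>0$ and any $0<\varrho\leq1$ with $9\varrho^2/2\leq T_1$ and $4c_*A^2\varrho^2\leq1$. Let $G=H_0\times]1/2,4[$. Choose a smooth function $\chi(x_3,t)$ with bounded derivatives, equal to $1$ in $G$ and to $0$ if $x_3<-\delta$ or $t>9/2$. The function
$$F(x,t)=\chi(x_3,t)\,f\big(\varrho(x+2\delta e_3),\varrho^2(t-1/2)\big),$$
extended by zero, satisfies the assumptions of Lemma \ref{bl} and does not depend on $\lambda$.

In $G$, we have $|PF|^2\leq2A^2\varrho^2(|F|^2+|\na F|^2)$. So, the contribution of $G$ to the right hand side of (\ref{b3}) is at most half of the left hand side. In $\Pi\setminus G$, the function $PF$ is bounded, while (\ref{b1}) and (\ref{b2}) give
$$\phi\leq-\frac{|x-\lambda e_3|^2}{40}\quad\mbox{if }t\geq4,\qquad\phi\leq-\frac{|x|^2}{40}\quad\mbox{if }x_3\leq0.$$
Therefore,
\begin{equation}\label{b5}
\sup_{\lambda\geq1}\int_\Pi e^{2\phi}|F|^2dx\,dt<+\infty.
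\end{equation}

Suppose that $F(x_*,1)\neq0$ for some $x_*\in H_0$. Then, for some $0<b<1/2$, we have $|F|\geq b$ and $x_3\geq b$ in $B(x_*,b)\times]1-b,1+b[$. Let $\lambda>1/b$. For $x\in B(x_*,b)$ and $|t-1|<1/\lambda$, formula (\ref{b2}) shows that $\phi\geq\lambda b/6-C$, with $C$ independent of $\lambda$. So, the integral in (\ref{b5}) is at least a fixed positive multiple of $\lambda^{-1}e^{\lambda b/3}$, which is impossible.

Thus $f(\cdot,\varrho^2/2)=0$ in $H_{2\delta\varrho}$. Letting $\delta\to0$, we get $f(\cdot,\varrho^2/2)=0$ in $H_0$ for every sufficiently small $\varrho$. \hfill$\Box$

\medskip\noindent
\textsc{Proof of Theorem \ref{mt}} Assume that (\ref{m4}) fails. Then Lemma \ref{al} and Proposition \ref{sp} provide the ancient solution $u$. By Lemma \ref{dl2} and (\ref{s5}), the functions $\na\omega$ and $\pa_t\omega$ are bounded in $H_{R_*}\times[-1,0[$, and there
\begin{equation}\label{b6}
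|\pa_t\omega-\Delta\omega|\leq A(|\omega|+|\na\omega|)
\end{equation}
for some $A$. In particular, $\omega(\cdot,t)$ converges uniformly in $H_{R_*}$ as $t\to-0$, and the limit is zero by (\ref{s4}). Proposition \ref{bp}, applied to $\omega(x+R_*e_3,-t)$ with $T_1=1$, shows that
$$\omega(\cdot,-1/2)=0\qquad\mbox{in }H_{R_*}.$$

For $-1\leq t\leq-1/2$, the field $u$ and its derivatives are bounded in the whole space, so (\ref{b6}) holds in the whole space with another constant $A$. For any $V>0$, the function
$$f(x,t)=\omega\big(x+(R_*-Vt)e_3,\,-1/2-t\big),\qquad x\in H_0,\quad0\leq t\leq1/2,$$
therefore satisfies the assumptions of Proposition \ref{bp} with the constant $A+V$. Hence, $\omega(\cdot,-1)=0$ in $H_{R_*-V/2}$. Since $V$ is arbitrary, $\omega(\cdot,-1)=0$ in $\R^3$.

Being curl free and divergence free, $u(\cdot,-1)$ is harmonic. It belongs to $L_3(\R^3)$, so it vanishes identically by the mean value property. This contradicts $u(0,-1)\neq0$. \hfill$\Box$

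\begin{thebibliography}{99}

\bibitem{AB} Albritton, D., Barker, T., On local Type I singularities of the Navier-Stokes equations and Liouville theorems, J. Math. Fluid Mech., 21(2019); arXiv:1811.00502.

\bibitem{BS} Barker, T., Seregin, G., A necessary condition of potential blowup for the Navier-Stokes system in half-space, Math. Ann., 369(2017), pp. 1327--1352; arXiv:1508.05313.

\bibitem{CKN} Caffarelli, L., Kohn, R., Nirenberg, L., Partial regularity of suitable weak solutions of the Navier-Stokes equations, Comm. Pure Appl. Math., 35(1982), pp. 771--831.

\bibitem{C} Calder\'on, C. P., Existence of weak solutions for the Navier-Stokes equations with initial data in $L^p$, Trans. Amer. Math. Soc., 318(1990), pp. 179--200.

\bibitem{DE} Dard\'e, J., Ervedoza, S., On the reachable set for the one-dimensional heat equation, SIAM J. Control Optim., 56(2018), pp. 1692--1715.

\bibitem{E} Escauriaza, L., Carleman inequalities and the heat operator, Duke Math. J., 104(2000), pp. 113--127.

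\bibitem{ESS} Escauriaza, L., Seregin, G., \v Sver\'ak, V., $L_{3,\infty}$-solutions of the Navier-Stokes equations and backward uniqueness, Russian Math. Surveys, 58(2003), pp. 211--250.

\bibitem{GK} Giga, Y., Kohn, R. V., Nondegeneracy of blowup for semilinear heat equations, Comm. Pure Appl. Math., 42(1989), pp. 845--884.

\bibitem{KNSS} Koch, G., Nadirashvili, N., Seregin, G., \v Sver\'ak, V., Liouville theorems for the Navier-Stokes equations and applications, Acta Math., 203(2009), pp. 83--105.

\bibitem{LR} Lemari\'e-Rieusset, P. G., Recent developments in the Navier-Stokes problem, Chapman \& Hall/CRC, 2002.

\bibitem{Le} Leray, J., Sur le mouvement d'un liquide visqueux emplissant l'espace, Acta Math., 63(1934), pp. 193--248.

\bibitem{LiS} Li, L., \v Sver\'ak, V., Backward uniqueness for the heat equation in cones, arXiv:1011.2796.

\bibitem{LM} Liu, Q., Meng, C., Double-exponential quantitative regularity for the three-dimensional Navier-Stokes equations, arXiv:2612.50868.

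\bibitem{S1} Seregin, G., A note on necessary conditions for blow-up of energy solutions to the Navier-Stokes equations, preprint, 2009; in Progress in Nonlinear Differential Equations and Their Applications, Springer Basel, 2011, pp. 631--645.

\bibitem{S2} Seregin, G., A certain necessary condition of potential blow up for Navier-Stokes equations, Comm. Math. Phys., 312(2012), pp. 833--845; arXiv:1104.3615.

\bibitem{Se} Serrin, J., On the interior regularity of weak solutions of the Navier-Stokes equations, Arch. Ration. Mech. Anal., 9(1962), pp. 187--195.

\bibitem{T1} Tao, T., Localisation and compactness properties of the Navier-Stokes global regularity problem, Anal. PDE, 6(2013), pp. 25--107.

\bibitem{T2} Tao, T., Quantitative bounds for critically bounded solutions to the Navier-Stokes equations, arXiv:1908.04958.

\end{thebibliography}

\end{document}
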